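\documentclass[12pt]{amsart}
\usepackage{amssymb}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\bC{{\overline{\C}}}
\def\bR{{\overline{\R}}}
\def\inte{\operatorname{int}}
\newtheorem{lem}{Lemma}

\title[Buried points and completely invariant domains]
{Buried points and completely invariant domains of meromorphic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Makienko's conjecture for all real rational functions and,
more generally, for all real meromorphic functions with finitely many
critical and asymptotic values: the Julia set has buried points unless
the second iterate has a completely invariant Fatou component.
We also show that a real meromorphic function, with an arbitrary set of
singular values, has at most two completely invariant Fatou components.
Both statements remain true for non-real functions, provided that the
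Julia set is not an indecomposable continuum.
\end{abstract}

\maketitle

\section{Introduction and main result}

Throughout this paper $f$ is a rational function of degree at least two
or a transcendental meromorphic function in $\C$. Background on
iteration can be found in \cite{Ber} and \cite{Mil}. We regard the Julia
set $J$ as a compact subset of the sphere $\bC$, so that $\infty\in J$
when $f$ is transcendental, and we take closures and boundaries in
$\bC$. The components of $\bC\setminus J$ are the {\em Fatou
components}. The function $f$ belongs to the class $S$ if it has
finitely many critical and asymptotic values; thus $S$ contains the
rational functions. We call $f$ {\em real} if
$f(\overline z)=\overline{f(z)}$.

A Fatou component $D$ with $f^{-1}(D)=D$ is called a {\em completely
invariant domain}. Its boundary is the whole Julia set. Two old
conjectures concern such domains.

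The first says that there can be at most two of them; see
\cite[p.~608]{BKL3} and \cite[\S4.9]{Ber}. This is classical for
rational functions, and Baker, Kotus and L\"u \cite{BKL3} proved it for
the class $S$. When a function in $S$ has two such domains, they make up
the Fatou set by a result of Cao and Wang \cite{CW}, and $J$ is a Jordan
curve by a result of Bergweiler and Eremenko \cite{BE}. Outside $S$ one
cannot argue from the connectedness of preimages alone. Indeed,
Rempe-Gillen and Sixsmith \cite{RS} found infinitely many disjoint
simply connected regions with connected preimages under the real
function $z+\tan z$.

The second conjecture says that complete invariance is essentially the
only reason for a Fatou component to have boundary $J$. A point of $J$
is {\em buried} if it lies on the boundary of no Fatou component.
Makienko conjectured for rational $f$ (see \cite{EL90,CMMR}) that $J$
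has no buried points if and only if there are Fatou components $D_1$ and
$D_2$, not necessarily distinct, such that
\begin{equation}\label{pair}
f^{-1}(D_1)=D_2\quad\text{and}\quad f^{-1}(D_2)=D_1 .
\end{equation}
The sufficiency of \eqref{pair} is easy. The necessity was proved by
Morosawa \cite{Mor} for hyperbolic functions, by Qiao \cite{Qiao} when
$J$ is disconnected or locally connected, and by Curry, Mayer, Meddaugh
and Rogers \cite{CMMR} when $J$ is a decomposable continuum. Recall that
a continuum is {\em decomposable} if it is the union of two proper
subcontinua, and {\em indecomposable} otherwise. The question whether a
rational function can have an indecomposable Julia set goes back to
Mayer and Rogers \cite{MR}; see also \cite[\S3]{CMMR}. For
transcendental functions in $S$, Ng, Zheng and Choi \cite{NZC} proved
the analogue of Makienko's conjecture when $J$ is locally connected.

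We prove the following

\medskip

\noindent
{\bf Theorem.} {\em
\begin{itemize}
\item[$(i)$] If three Fatou components of $f$ have boundary $J$, then
$J$ is an indecomposable continuum.
\item[$(ii)$] If $f\in S$, if $J$ has no buried points, and if no Fatou
components satisfy \eqref{pair}, then $J$ is an indecomposable
continuum.
\item[$(iii)$] If $f$ is real, then $J$ is not an indecomposable
continuum.
\end{itemize}
}

\medskip

This settles both conjectures for real functions.

\medskip

\noindent
{\bf Corollary.} {\em
A real meromorphic function has at most two completely invariant
domains. The Julia set of a real function of the class $S$, rational or
transcendental, has buried points if and only if no Fatou components
satisfy \eqref{pair}.
}

\medskip

Nothing is assumed here about the orbits of the singular values, and
these values need not be real. As far as we know, the second assertion
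of the Corollary is new already for rational functions. The proof of
(iii) uses only the symmetry of $J$ in a circle. So the Corollary also
applies, for instance, to all rational functions which map the unit
circle into itself. We do not prove either conjecture for all non-real
functions. For them the Theorem shows only that a counterexample (in the
class $S$, for the second conjecture) must have an indecomposable Julia
set.

By a theorem of Kuratowski \cite[\S62]{Kur}, a common boundary of three
regions is indecomposable or is the union of two indecomposable
continua. Childers, Mayer, Tuncali and Tymchatyn \cite{CMTT} excluded
the second case for rational Julia sets. Statement (i) does so for all
meromorphic functions.

For rational $f$, statement (ii) is the main result of \cite{CMMR}. The
authors of that paper point out that their proof does not carry over to
transcendental functions. It relies on the fact that a Fatou component
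whose boundary is nowhere dense in $J$ cannot be mapped onto one whose
boundary is not, and the argument for this uses finite degree. We follow
\cite{CMMR} in showing first that $J$ is irreducible about a finite set.
After that our argument is different. It rests on a way of pulling back
subcontinua with interior which works for any degree
(Lemma~\ref{pull}).

Some examples are discussed in \S\ref{examples}.

\section{Proof of the Theorem}

Let $E_n$ be the set of points in $\bC$ at which $f^n$ is not defined.
This is a compact countable subset of $J$, and it is empty for rational
$f$. The map $f^n\colon\bC\setminus E_n\to\bC$ is open, and a point
$z\notin E_n$ lies in $J$ if and only if $f^n(z)\in J$. The set $J$ is
perfect. We need the following standard fact.

\smallskip
\begin{itemize}
\item[(B)] For all $w\in\bC$, with at most two exceptions, and for every
open set $O$ meeting $J$, we have $w\in f^n(O\setminus E_n)$ for all
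large $n$.
\end{itemize}
\smallskip

\noindent
If $\bigcup E_n$ is finite, this is the usual blowing-up property.
Otherwise $\bigcup E_n$ is dense in $J$ (see \cite{Ber}), and (B)
follows from Picard's theorem. By (B), components satisfying
\eqref{pair} have boundary $J$. It also follows that if $\partial U=J$,
then the Fatou component containing $f(U)$ has boundary $J$.

We use the following facts from topology; see \cite{Nad,New}.

\smallskip
\begin{itemize}
\item[(T1)] (Janiszewski's theorem.) Let $K_1,K_2\subset\bC$ be compact
with connected intersection. Two points which are separated neither by
$K_1$ nor by $K_2$ are not separated by $K_1\cup K_2$.
\item[(T2)] If no component of a compact set $K$ meets both of the
closed subsets $K_1$ and $K_2$, then $K$ is the union of two disjoint
compact sets containing $K_1$ and $K_2$ respectively.
\item[(T3)] If $O$ is a non-empty open subset of a continuum $K$, then
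every component of $K\setminus O$ meets $\overline O$.
\item[(T4)] A region in $\bC$ with connected complement has connected
boundary. The components of the complement of a continuum are simply
connected.
\end{itemize}
\smallskip

For subsets of $J$, the words {\em open} and {\em interior}, and the
symbol $\inte$, refer to the topology of $J$. A single point counts as a
continuum.

\begin{lem}\label{pull}
Suppose that $J$ is a decomposable continuum, and let $O_1,\dots,O_m$ be
non-empty open subsets of $J$. Then there is a continuum $N\subset J$
whose interior meets $O_1$ and which contains none of the sets $O_j$.
\end{lem}

{\em Proof}. Since $J$ is decomposable, it has a proper subcontinuum
$N_0$ with non-empty interior. Take points $w\in\inte N_0$ and
$w'\in J\setminus N_0$ which are not exceptional in (B). Fix $n$ such
that $O_1$ meets $f^{-n}(w)$ and every $O_j$ meets $f^{-n}(w')$. The set
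$$M=E_n\cup f^{-n}(N_0)$$
is a compact subset of $J$. It contains none of the $O_j$, but it
contains the non-empty open set $O=O_1\cap f^{-n}(\inte N_0)$.

We claim that every component of $M$ meets the compact countable set
$E=E_n\cup f^{-n}(w)$. If not, then (T2) gives a non-empty compact set
$C\subset M\setminus E$ which is open in $M$. Write $C=M\cap G$, where
$G$ is an open subset of $\bC\setminus E_n$. Then
$f^n(C)=N_0\cap f^n(G)$ is compact and open in $N_0$. It is not empty
and does not contain $w$. This contradicts the connectedness of $N_0$.

Thus $M$ has only countably many components. By Baire's theorem, one of
them contains a non-empty open subset of $O$. We take it for
$N$.~\hfill$\Box$

\begin{lem}\label{cut}
Let $U$ and $V$ be distinct Fatou components with $\partial U=J$. Let
$Z\subset J$ be a continuum, and let $J\setminus Z=P\cup Q$, where $P$
and $Q$ are disjoint and open. Then $\partial V$ does not meet both $P$
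and $Q$.
\end{lem}

{\em Proof}. The compact sets $Z\cup P$ and $Z\cup Q$ intersect in $Z$,
and their union separates $U$ from $V$. By (T1) one of them, say
$Z\cup P$, separates $U$ from $V$. As $Q\subset\partial U$, the set $Q$
lies in the component of $\bC\setminus(Z\cup P)$ containing $U$. If
$\partial V$ met $Q$, then $V$ would lie in the same
component.~\hfill$\Box$

\medskip

{\em Proof of} (i). Let $U_1,U_2,U_3$ be distinct Fatou components with
boundary $J$. The complement of $U_1$ is the union of the continuum
$\overline{U_2}\supset J$ and the closures of the other Fatou
components, so it is connected. By (T4), $J$ is a continuum. Suppose
that it is decomposable.

First we show that any two subcontinua $K_1,K_2$ of $J$ with non-empty
interior intersect. Suppose they do not. The points accessible from
$U_j$ are dense in $J$, so each $U_j$ has a cross-cut $\kappa_j$ from
$K_1$ to $K_2$. Since $J$ is connected, there is a closed disc $K_3$,
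centered at a point of $J$, which is disjoint from $K_1$, $K_2$ and the
three cross-cuts. Join $\kappa_j$ to $K_3$ by an arc in $U_j$. We obtain
three tripods, each having one endpoint in each $K_i$, and otherwise
disjoint from the $K_i$ and from one another. After replacing $K_1$ and
$K_2$ by small connected neighborhoods, this gives an embedding of the
complete bipartite graph $K_{3,3}$ in the sphere, which is impossible.

Now let $N_1$ be a proper subcontinuum of $J$ with non-empty interior.
Applying Lemma~\ref{pull} to $O_1=J\setminus N_1$ and $O_2=\inte N_1$,
we get a continuum $N_2$. By the preceding paragraph, $N_1\cup N_2$ is a
continuum, and it is not all of $J$. By Lemma~\ref{cut}, its complement
in $J$ is connected. Let $N_3$ be the closure of this complement. The
three continua $N_1,N_2,N_3$ cover $J$, but no two of them do. Indeed,
$N_1\cup N_3$ misses $\inte N_2\setminus N_1$, and $N_2\cup N_3$ misses
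$\inte N_1\setminus N_2$.

Choose finite points $a_j\in U_j$, and for $(m,n)\in\Z^2$ put
$$r(z)=\left(\frac{z-a_1}{z-a_3}\right)^m
\left(\frac{z-a_2}{z-a_3}\right)^n .$$
A proper closed subset of $J$ does not separate any two of the points
$a_j$, because $\partial U_j=J$. So $r$ has a continuous logarithm on
every such subset. Let $\ell$ be one on $N_1\cup N_2$. Let $\ell'$ be
one on $N_2\cup N_3$ which agrees with $\ell$ on $N_2$, and let $\ell''$
be one on $N_3\cup N_1$ which agrees with $\ell'$ on $N_3$. On $N_1$ the
difference $\ell''-\ell$ is a constant $\delta(m,n)\in2\pi i\Z$. This
constant does not depend on the choices made, and $\delta$ is additive.
Hence $\delta(m,n)=0$ for some $(m,n)\neq(0,0)$.

For this pair, $\ell$, $\ell'$ and $\ell''$ fit together to give a
continuous logarithm of $r$ on $J$, and thus in a neighborhood of $J$.
We apply the argument principle to Jordan curves in the simply connected
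regions $U_1$ and $U_2$ which run close to the boundary. This gives
$m=n=0$, a contradiction.~\hfill$\Box$

\medskip

The proof of (ii) needs two more lemmas. The continuum $J$ is called
{\em irreducible about} a set $A\subset J$ if no proper subcontinuum of
$J$ contains $A$.

\begin{lem}\label{ends}
Suppose that $J$ is a decomposable continuum which is irreducible about
a finite set $A$. Let $O$ be a non-empty open subset of $J$. Then there
are disjoint continua $L,R\subset J$ such that $A\subset L\cup R$ and
the interiors of $L$ and $R$ both meet $O$.
\end{lem}

{\em Proof}. Call a finite family of subcontinua of $J$ {\em admissible}
if its union contains $A$ but does not contain $O$. The points of $A$
form an admissible family. Let $Y_1,\dots,Y_r$ be any admissible family
with the least possible number of members. Its members are pairwise
disjoint by minimality, and $r\geq2$ by irreducibility.

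Put $O'=O\setminus\bigcup Y_i$. By Lemma~\ref{pull} there are a
continuum $N$ with $O''=O'\cap\inte N\neq\emptyset$ and a point
$x\in O'\setminus N$. Let $C_i$ be the component of $J\setminus O''$
which contains $Y_i$. The $C_i$ form an admissible family, so they are
distinct, and hence pairwise disjoint. By (T3) each of them meets $N$.
Thus $N\cup\bigcup C_i$ is a continuum containing $A$, and so it equals
$J$. It follows that $x$ lies in exactly one of the $C_i$, say in $C_j$,
and that $x\in\inte C_j$.

The two continua
\begin{equation}\label{adm1}
Y_j\quad\text{and}\quad N\cup\bigcup_{i\neq j}C_i
\end{equation}
cover $A$ and omit $x$. So they form an admissible family, and $r=2$.
The pair
\begin{equation}\label{adm2}
C_j\quad\text{and}\quad Y_{3-j}
\end{equation}
is admissible as well, since it omits $O''$.

Now \eqref{adm1} and \eqref{adm2} show that either member of an
admissible pair can be enlarged to a continuum whose interior meets $O$,
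while the other member is left unchanged and the pair remains
admissible. We do this for one member and then for the
other.~\hfill$\Box$

\begin{lem}\label{main}
Let $f\in S$. Suppose that two distinct Fatou components $U$ and $V$ are
mapped into the same Fatou component $D$, and that $\partial U=J$. Then
$J$ is an indecomposable continuum.
\end{lem}

{\em Proof}. Let $\Sigma\subset\bC$ be the finite set of critical and
asymptotic values. Then $f$ is a covering over $\bC\setminus\Sigma$. In
particular, $f(V)\supset D\setminus\Sigma$. We also have $\partial D=J$.

\medskip

\noindent
{\bf 1}. We show that $J$ is connected. If it is not, then there is a
Jordan curve $\gamma\subset D\setminus\Sigma$ with points of $J$ on both
sides. Let $\gamma'$ be a component of $f^{-1}(\gamma)$ in $V$. Then
$\gamma'$ is a Jordan curve or, in the transcendental case, possibly a
simple curve with both ends at $\infty$. Its closure $\Gamma$ is a
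Jordan curve in $\bC$ which does not meet $U$.

Fix a point $z\in\gamma'$. From each side of $\gamma$, draw a path from
$f(z)$ to a point of $J\setminus\Sigma$ which avoids $\Sigma$ and does
not return to $\gamma$. The lifts of these two paths starting at $z$ lie
on opposite sides of $\Gamma$ and end in $J$. As $J=\partial U$, the
region $U$ meets both sides of $\Gamma$. This is a contradiction.

\medskip

\noindent
{\bf 2}. Next we show that $J$ is irreducible about a finite set. This
step adapts the argument in \cite[\S2.1]{CMMR}. By Step~1, all Fatou
components are simply connected. For each Fatou component $W$ meeting
$\Sigma$, choose a simple arc $\sigma_W$ which contains $\Sigma\cap W$
and lies in $W$, except for one endpoint $x_W\in J$. Let $A$ consist of
the points $x_W$ and the points of $\Sigma\cap J$.

Suppose that a proper subcontinuum $K$ of $J$ contains $A$. Then
$K'=K\cup\bigcup\sigma_W$ is a continuum containing $\Sigma$. The set
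$D\setminus K'$ is connected by (T1). Let $\Omega$ be the component of
$\bC\setminus K'$ containing it. Then $\Omega$ is simply connected and
free of singular values, and it contains $J\setminus K$ because
$\partial D=J$.

Choose a branch $\psi$ of $f^{-1}$ in $\Omega$ which sends some point of
$D\cap\Omega$ to $V$. As $D\cap\Omega=D\setminus K'$ is connected, we
have $\psi(D\cap\Omega)\subset V$. The open set $\psi(\Omega)$ meets
$J$, so it contains a point $u\in U$. But then $f(u)\in D\cap\Omega$ and
$u=\psi(f(u))\in V$, a contradiction. So $J$ is irreducible about $A$.

\medskip

\noindent
{\bf 3}. From now on we assume that $J$ is decomposable. We show that
$\partial V$ has non-empty interior.

Let $L$ and $R$ be given by Lemma~\ref{ends} with $O=J$. The set
$G=J\setminus(L\cup R)$ is open, and it is non-empty since $J$ is
connected. Since $L$ and $R$ have interior, they contain points $p\in L$
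and $q\in R$ accessible from $D$. Let $\kappa$ be a cross-cut of $D$
from $p$ to $q$ which passes through all points of $\Sigma\cap D$. It
divides $D$ into two regions $T$ and $T'$.

We claim that $p$ and $q$ lie in the same component of the compact set
$M=(J\cap\partial T)\cup\{p,q\}$. Otherwise $M=M_1\cup M_2$, with
disjoint compact sets $M_1\ni p$ and $M_2\ni q$. Fix $t\in T$ and
$t'\in T'$. None of the sets $M_1$, $M_2$ and $\kappa$ separates $t$
from $t'$. By (T1), neither does $M_1\cup\kappa$ or $M_2\cup\kappa$. By
(T1) again, neither does $M\cup\kappa$. But $M\cup\kappa$ contains
$\partial T$. This proves the claim.

The union of $L$, $R$ and this component of $M$ is a continuum
containing $A$, so it is $J$. Therefore
\begin{equation}\label{side}
G\subset\partial T .
\end{equation}
Now consider the continuum
$$K''=L\cup R\cup\kappa\cup\bigcup_{W\neq D}\sigma_W .$$
It contains $\Sigma$ and meets neither $T$ nor $G$. By \eqref{side}, the
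set $T\cup G$ lies in a single component $\Omega'$ of
$\bC\setminus K''$. This component is simply connected, so there is a
branch $\varphi$ of $f^{-1}$ in $\Omega'$ with $\varphi(T)\subset V$.
Then $O_V=\varphi(G)$ is a non-empty open subset of $J$, and
$O_V\subset\partial V$ by \eqref{side}.

\medskip

\noindent
{\bf 4}. We apply Lemma~\ref{ends} once more, now with $O=O_V$, and
obtain continua $L'$ and $R'$. Let $H$ be the closure of
$J\setminus(L'\cup R')$. Some component $Z$ of $H$ meets both $L'$ and
$R'$, since otherwise (T2) would show that $J$ is disconnected. By
irreducibility, $L'\cup Z\cup R'=J$. Hence $J\setminus Z$ is the union
of the disjoint open sets
$$P=L'\setminus Z\quad\text{and}\quad Q=R'\setminus Z .$$
The interiors of $L'$ and $R'$ do not meet $H$, so they are contained in
$P$ and $Q$ respectively. Both interiors meet $O_V\subset\partial V$.
This contradicts Lemma~\ref{cut}.~\hfill$\Box$

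\medskip

{\em Proof of} (ii). Suppose that $f\in S$, that $J$ has no buried
points, and that $J$ is not an indecomposable continuum. We have to find
components satisfying \eqref{pair}.

By Baire's theorem, the boundary of some Fatou component $W$ has
non-empty interior. Let $W_n$ be the Fatou component containing
$f^n(W)$. By (B), every point of $J$, with at most two exceptions, lies
in $\partial W_n$ for all large $n$. Functions of the class $S$ have no
wandering domains \cite{Sul,EL92,BKL4}, so the sequence $(W_n)$ is
eventually periodic. It follows that every component in the resulting
cycle has boundary $J$. By (i), the cycle has length one or two. By
Lemma~\ref{main}, each component in the cycle is the only Fatou
component mapped into its successor. This is \eqref{pair}.~\hfill$\Box$

\medskip

The Julia set of a real function is symmetric with respect to
$\bR=\R\cup\{\infty\}$. So (iii) is contained in the following lemma,
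which involves no dynamics. The first step of its proof is a known fact
about indecomposable plane continua (see \cite{CMT}); we include the
short argument.

\begin{lem}\label{mirror}
Let $K\subset\bC$ be a continuum which has more than one point and is
symmetric with respect to $\bR$. Then $K$ is decomposable.
\end{lem}

{\em Proof}. Suppose that $K$ is indecomposable. Then $K$ is not
contained in $\bR$, so it meets both the open upper and the open lower
half-plane. Moreover, there are points $x_1,x_2\in K$ which lie in no
common proper subcontinuum \cite[Ch.~XI]{Nad}.

\medskip

\noindent
{\bf 1}. Let $B_1$ and $B_2$ be disjoint open spherical discs centered
at $x_1$ and $x_2$. We claim that some component of $\bC\setminus K$
meets both.

Suppose not. Let $G$ be the union of $B_1$ and all components of
$\bC\setminus K$ meeting $B_1$. Then $G$ is a region disjoint from
$B_2$, and $\partial G\subset K$. Let $G'$ be the component of
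$\bC\setminus\overline G$ containing $B_2$. Its complement is connected,
so $\partial G'$ is a subcontinuum of $K$ by (T4). Consequently
$K\cap\overline{G'}$ and $K\setminus G'$ are continua. They cover $K$,
the first omits $x_1$, and the second omits $x_2$. This contradicts
indecomposability and proves the claim.

Letting the discs shrink, we obtain components $U_n$ of
$\bC\setminus K$ whose boundaries come arbitrarily close to both $x_1$
and $x_2$. These boundaries are subcontinua of $K$. Every Hausdorff
limit of them is a subcontinuum containing $x_1$ and $x_2$. Hence
$\partial U_n\to K$ in the Hausdorff metric.

\medskip

\noindent
{\bf 2}. For large $n$ the region $U_n$ meets both half-planes. So it
meets $\bR$, and therefore it coincides with its mirror image. Let
$\phi_n$ be a conformal map of the unit disc onto $U_n$ such that
$\phi_n(0)\in\R$ and $\phi_n'(0)>0$. Then $\phi_n$ commutes with complex
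conjugation. Being injective, it maps the upper and lower half-discs
into the upper and lower half-planes. The sets
$$C_n^{\pm}=\bigcap_{0<\rho<1}
\overline{\phi_n\bigl(\{z:\rho<|z|<1,\ \pm\operatorname{Im}z>0\}\bigr)}$$
are thus continua lying in the closed upper and lower half-planes, and
$\partial U_n=C_n^+\cup C_n^-$.

Along a subsequence, $C_n^\pm$ converge to continua $C^\pm$, and
$K=C^+\cup C^-$. Each of $C^+$ and $C^-$ misses an open half-plane, so
both are proper subcontinua of $K$. This is a
contradiction.~\hfill$\Box$

\medskip

This completes the proof of the Theorem. The Corollary follows, since
completely invariant domains, and components satisfying \eqref{pair},
have boundary $J$.

\section{Examples}\label{examples}

\noindent
{\bf Example 1.}
The real functions $\tan z$ and $-\tan z$ belong to $S$. They have the
same second iterate, and their Julia set is $\bR$. For the first
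function both half-planes are completely invariant, so the bound in the
Corollary is attained. The second function interchanges the half-planes.
So the case $D_1\neq D_2$ in \eqref{pair} is needed for transcendental
functions, as it is for rational ones.

\medskip

\noindent
{\bf Example 2.}
Let $f$ be a real rational function with at least three Fatou
components, and suppose that each fixed point of $f$ is repelling or
irrationally indifferent. Then $J$ has buried points.

\medskip
{\em Verification.}
By the Corollary it suffices to exclude \eqref{pair}. If $D_1=D_2$, then
$f$ is not injective in this invariant component. So it is the basin of
an attracting fixed point or of a fixed point with multiplier $1$,
contrary to our assumption. If $D_1\neq D_2$, then $f^2$ has two
completely invariant domains. In that case $J$ is a Jordan curve (see
\cite[\S1]{BE}), and there are only two Fatou components.

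\medskip

\noindent
{\bf Example 3.}
Let $f(z)=a\sinh z+b$, where $a,b\in\R$ and $a\neq0$. The critical
values $b\pm ia$ are not real. The Julia set of $f$ has no buried points
if and only if both critical values lie in the same invariant Fatou
component.

\medskip
{\em Verification.}
There are no finite asymptotic values, so $f\in S$, and all Fatou
components are simply connected \cite{EL92}. If a Fatou component $D$
contains at most one critical value, then $f$ has degree at most two in
each component of $f^{-1}(D)$, and so $f^{-1}(D)$ is disconnected. Thus
\eqref{pair} implies that $D_1=D_2$ and that this component contains
both critical values.

Conversely, let $D$ be invariant and contain both critical values, and
join them by a simple arc $\sigma\subset D$. A homeomorphism of $\C$
fixing the critical values takes $\sigma$ to the segment $[b-ia,b+ia]$,
and the preimage of this segment is the imaginary axis. Lifting an
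isotopy between the two arcs, we see that $f^{-1}(\sigma)$ is connected.
Every component of $f^{-1}(D)$ meets it, so $D$ is completely invariant.
The assertion now follows from the Corollary.

\end{document}
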